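# Hard needles in one dimension: Exact high pressure expansion and a bounded correlation length

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the high pressure behavior of freely rotating hard needles of length $l$ whose centers lie on a line, keeping the exact contact distance and continuous orientations. Each leading eigenvalue of the transfer operator is proved to have a complete asymptotic expansion in the inverse square root of the pressure. We give the first terms of the equation of state, the order parameter and the orientational correlation length in closed form. The order parameter tends to one, and the correlation length tends to $l/\sqrt2$ from above. The decay length of the orientational correlation function in real space is proved to be bounded over the whole range of pressures and to vanish at zero pressure. We also obtain exact crossover functions for needles with discrete orientations and for thin rectangles.

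## 1 Introduction

Hard rod-like particles order orientationally for purely entropic reasons [1]. When their centers are confined to a line and only neighbors interact, the ordering is governed by the spectrum of an integral operator, the transfer operator [2,3]. The simplest such particle is the needle [4], but even its spectrum is not known in closed form.

Lebowitz, Percus and Talbot [3] found the limiting equation of state at high pressure, which is $\beta P=2\rho$ for needles. Kantor and Kardar [5] argued that the nonlinearity of the contact distance confines the angles, and described the result by a Gaussian field theory. They predicted that the angular variance falls as $1/P$ and that the number of correlated needles grows as $P$. Their derivation is approximate, and they point out that it does not fix the coefficients.

Gurin and Varga [6] solved three simplified models exactly: two with discrete orientations, and the "V model", whose contact distance is proportional to the difference of the angles. The V model stays partially ordered, and its correlation length diverges at both zero and infinite pressure. Their numerical results for true needles suggested saturation at high pressure instead. Because the angular grid fails in that regime, they left the limits of the order parameter and the correlation length open, and they questioned the field theory. Later studies have treated the close packing of other shapes [7–9]. For dumbbells, Montero et al. [9] obtained the correlations in real space from the poles of a Laplace transform, and we use their formulation. To our knowledge, no controlled high pressure solution for needles has been given.

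Here we derive such a solution to all orders. It proves the exponents of Ref. [5], corrects the coefficients, and reveals half-integer powers of the pressure that a Gaussian theory does not contain. Approximating a transfer operator by a harmonic oscillator is a standard idea for smooth kernels (see [10] and its references). The needle kernel has two lines of kinks, and we treat it by a change of variable and the classical technique of boundary layer expansions.

Section 2 defines the model and the observables. Section 3 contains the results and their proofs. Section 4 compares needles with related models, and Section 5 concludes.

## 2 Transfer matrix method for hard needles

We use the nearest neighbor model of Refs. [4–6]. Let $\theta\in(-\pi/2,\pi/2)$ be the angle between a needle and the normal to the line. The contact distance is $(l/2)d$, where [4]

$$d(\theta,\theta')=\frac{|\sin(\theta-\theta')|}{\max(\cos\theta,\cos\theta')}\le 2. \tag{1}$$

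Lengths are measured in units of $l/2$ unless $l$ is displayed. The reduced pressure is $p=\beta Pl/2$, which is $P^*/2$ in the notation of Ref. [6]. We write $\varepsilon=p^{-1/2}$, and $C$ denotes constants independent of $p$.

For complex $q\neq0$, define the compact operator with kernel

$$K_q(\theta,\theta')=e^{-q\,d(\theta,\theta')}/q . \tag{2}$$

The transfer operator is $K_p$. Its positive eigenvalues are $\lambda_0>\lambda_1\ge\dots$, with normalized eigenfunctions $\psi_k$. By the Perron–Frobenius theorem $\lambda_0$ is simple, and $\psi_0$ is positive and even. The orientational distribution is $\psi_0^2$. The density, the order parameter and the correlation length used in Ref. [6] are

$$\frac1\rho=-\frac{\partial\ln\lambda_0}{\partial p},\qquad S=\langle\cos2\theta\rangle,\qquad \xi_{\rm TM}=\frac1{\rho\ln(\lambda_0/\lambda_1)} . \tag{3}$$

The length $\xi_{\rm TM}$ is a number of particles multiplied by the mean spacing. Correlations at a fixed distance require a sum over all neighbors [9]. Given $\theta$, the next needle has angle $\theta'$ and distance $r>d$ with probability density $e^{-pr}\psi_0(\theta')/[\lambda_0\psi_0(\theta)]$. Let $G_A(r)$ be the density of needles at distance $r$ from a given needle, with each pair weighted by $A(\theta)A(\theta')$. For ${\rm Re}\,z>0$ its Laplace transform is

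$$\hat G_A(z)=\sum_{n\ge1}\frac{\langle A\psi_0,K_{p+z}^nA\psi_0\rangle}{\lambda_0^n}=\big\langle A\psi_0,\,[\lambda_0(\lambda_0-K_{p+z})^{-1}-1]\,A\psi_0\big\rangle , \tag{4}$$

where $\lambda_0$ and $\psi_0$ are taken at $p$. The orientational correlation function and its decay length $\xi$ are

$$g_2(r)=\frac{G_{\sin2\theta}(r)+G_{\cos2\theta}(r)}{G_1(r)}-S^2,\qquad \frac1\xi=-\limsup_{r\to\infty}\frac{\ln|g_2(r)|}{r}. \tag{5}$$

## 3 Analytical results

### a) Hyperbolic form of the contact distance

Put $\tan\theta=\sinh s$, $u=|s-s'|$ and $m=|s+s'|/2$. Then $\cos\theta=1/\cosh s$ and $\max(|s|,|s'|)=m+u/2$, so that

$$d=\frac{|\sinh s-\sinh s'|}{\cosh(m+u/2)}=\frac{2}{\coth(u/2)+\tanh m},\qquad 1-e^{-u}\le d\le u. \tag{6}$$

Let $\chi=(\cosh s)^{-1/2}$. The map $\psi\mapsto\chi\psi$ is unitary from $L^2(d\theta)$ to $L^2(ds)$. It turns $K_p$ into $2T/p^2$, where

$$T(s,s')=\frac p2\,\chi(s)\,e^{-pd}\chi(s')=\frac p2\,\frac{e^{-pd}}{\sqrt{\cosh^2m+\sinh^2(u/2)}} . \tag{7}$$

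The eigenvalues of $T$ are $\mu_k=p^2\lambda_k/2$.

We write $T[Y]$ for the operator with kernel $T(s,s')Y(s,s')$. By Eq. (6), the kernel $T$ is at most $(p/2)e^{-pu/2}$ for $u\le1$, and at most $(p/2)e^{-p/2}/\cosh(u/2)$ for $u>1$. Young's inequality shows that the region $u>1$ contributes an exponentially small norm, and that

$$\|T[Y]\|=O(p^{-n})\quad\text{if }|Y|\le u^n . \tag{8}$$

### b) Localization of the leading eigenfunctions

We now use the variable $x=s/\varepsilon$, rescaling functions so as to keep their norm. The following fact controls both the spectrum and the poles of Eq. (4).

**Localization property.** *Let $\varepsilon\to0$ along a sequence, and let normalized, possibly complex, functions $f$ satisfy $\langle f,Tf\rangle\ge1-C\varepsilon^2$. Then a subsequence converges in $L^2(dx)$. Moreover $\langle f,T[pd]f\rangle\to1$.*

To prove this, replace $d$ by $u$ in Eq. (7). The result is $T_0=\chi L\chi$, where $L$ is the Fourier multiplier $(1+\varepsilon^2\omega^2)^{-1}$ and $\omega$ is conjugate to $x$. Clearly $0\le T_0\le1$. Since $0\le u-d\le u^2/2$, Eq. (8) gives $\|T-T_0\|=O(\varepsilon^2)$. Hence $-C\varepsilon^2\le T\le1+C\varepsilon^2$, and the hypothesis implies

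$$1-\langle f,T_0f\rangle=\langle f,(1-\chi^2)f\rangle+\langle\chi f,(1-L)\chi f\rangle=O(\varepsilon^2). \tag{9}$$

Both terms are nonnegative. Therefore $\|f-\chi f\|=O(\varepsilon)$ and

$$\int\min(x^2,\varepsilon^{-2})\,|f|^2dx+\int\min(\omega^2,\varepsilon^{-2})\,|\widehat{\chi f}|^2d\omega\le C .$$

A bounded subset of $L^2$ is precompact if the tails of its members and of their Fourier transforms are uniformly small [11]. This proves the first assertion.

Next put $x'=x+\varepsilon v$, so that $u=\varepsilon^2|v|$. At fixed $x$ and $v$ we have $pd\to|v|$ and $\chi\to1$. Because $\frac12\int|v|e^{-|v|}dv=1$, dominated convergence gives $T[pd]g\to g$ for smooth $g$ of compact support. By Eq. (8) these operators are uniformly bounded, so they converge strongly to the identity. The second assertion now follows from the first.

### c) Expansion to all orders

With $X=x+\varepsilon v/2$ we have $m=\varepsilon|X|$. Equations (6) and (7) give

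$$Tg(x)=\frac12\int e^{-|v|}\,W\,g(x+\varepsilon v)\,dv, \tag{10}$$

$$W=1-\varepsilon^2\frac{X^2}2+\varepsilon^3\frac{v^2|X|}2+\varepsilon^4\Big(\frac{5X^4}{24}-\frac{v^2}8+\frac{|v|^3}{12}\Big)+\dots \tag{11}$$

This is the Taylor series in $\varepsilon$ at fixed $X$ and $v$, and its coefficients are polynomials in $|X|$ and $|v|$. For $0\le u\le1$ and $m\ge0$, the ratio $d/u$ is smooth in $(u,m)$, has bounded derivatives, and exceeds $1/2$. The remainder of order $N$ in $e^{-|v|}W$ is therefore bounded by $\varepsilon^Ne^{-|v|/2}$ times a polynomial in $|X|$ and $|v|$. On rapidly decreasing functions it contributes $O(\varepsilon^N)$ in $L^2$.

The kink of $|X|$ creates a boundary layer at $x=0$, described by $y=x/\varepsilon$. Let $\mathcal P$ be the class of functions that are smooth up to the origin on each half-line and decrease rapidly with all their derivatives. We write $[g]=g(0^+)-g(0^-)$. For $g,b\in\mathcal P$,

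$$Tg\simeq\sum_{j\ge0}\varepsilon^j\big\{(D_jg)(x)+(B_jg)(y)\big\},\qquad T\{b(y)\}\simeq\sum_{j\ge0}\varepsilon^j(M_jb)(y). \tag{12}$$

All coefficients lie in $\mathcal P$, and truncation before order $N$ leaves an error $O(\varepsilon^N)$ in $L^2(dx)$.

The second formula follows by inserting $X=\varepsilon(y+v/2)$ in Eq. (11). It shows that $M_0$ is convolution with $e^{-|y|}/2$ and that $M_1=0$.

For the first formula take $x>0$; the other side is symmetric. Replace $|X|$ by $X$, and replace $g$ by a Schwartz extension of its right half. Taylor expansion in $\varepsilon v$ then gives differential operators $D_j$. The error made by these replacements is an integral over $v<-y$. On each of the intervals $-2y<v<-y$ and $v<-2y$, the arguments $\varepsilon(y+v/2)$ and $\varepsilon(y+v)$ have fixed signs, so we can expand using one-sided derivatives at zero. This yields the $B_jg$ as polynomials times $e^{-y}$ and $e^{-2y}$, with remainder $O(\varepsilon^Ne^{-y/2})$.

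Using $\frac12\int|v|^ne^{-|v|}dv=n!$, we find $D_0=1$, $D_1=0$ and

$$D_2=\partial^2-\frac{x^2}2\equiv-H,\qquad D_3=|x|,\qquad D_4=\partial^4-\frac12\,\partial\,x^2\partial+\frac{5x^4}{24}, \tag{13}$$

$$B_0g=-\tfrac12[g]\,{\rm sgn}(y)\,e^{-|y|},\qquad B_1g=\tfrac12[g']\,e^{-|y|}. \tag{14}$$

Inside the layer $W=1+O(\varepsilon^4)$, so $B_jg$ is proportional to $[g^{(j)}]$ for $j\le3$. The oscillator $H$ has simple eigenvalues $E_k=(2k+1)/\sqrt2$, with normalized Hermite eigenfunctions $e_k$.

Fix $k$ and seek an eigenfunction and eigenvalue of the form

$$F\simeq\sum_{j\ge0}\varepsilon^j\{f_j(x)+b_j(y)\},\qquad \mu\simeq1+\sum_{j\ge2}c_j\varepsilon^j, \tag{15}$$

with $f_0=e_k$, $b_0=0$ and $c_2=-E_k$. By Eq. (12), $TF\simeq\mu F$ holds if, for all $j\ge1$,

$$(H-E_k)f_j=\sum_{i=1}^j(D_{i+2}-c_{i+2})f_{j-i}\qquad(x\ne0), \tag{16a}$$

$$(1-M_0)b_j=B_0f_j+B_1f_{j-1}+\sum_{i=2}^j\{B_if_{j-i}+(M_i-c_i)b_{j-i}\}. \tag{16b}$$

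We solve these equations by induction. The equation $(1-M_0)b=R$ with $R\in\mathcal P$ has a solution in $\mathcal P$ whenever $\int R\,dy=\int yR\,dy=0$. Indeed, $R$ then has a rapidly decreasing second primitive $U$. Since $M_0=(1-\partial_y^2)^{-1}$, the function $b=R-U$ is a solution. By Eq. (14), these two conditions on Eq. (16b) prescribe $[f'_{j-1}]$ and $[f_j]$ in terms of functions of index at most $j-2$.

Suppose that $f_i$, $b_i$ and $c_{i+2}$ are known for $i<j$. Then both $[f_j]$ and $[f_j']$ are prescribed. Subtract from $f_j$ any function in $\mathcal P$ with these jumps. Equation (16a) becomes an equation for $H-E_k$ on the whole line, with a source in $\mathcal P$. Exactly one value of $c_{j+2}$ makes this source orthogonal to $e_k$, and the equation is then solvable.

The solution is smooth up to the origin on each side. After multiplication by a cutoff that vanishes near the origin, it solves an oscillator equation with a Schwartz source, so it is a Schwartz function. Thus $f_j\in\mathcal P$, and we choose $f_j\perp e_k$. Equation (16b) now gives $b_j$, which completes the induction.

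For any $N$, a sufficiently long truncation of Eq. (15) satisfies $\|F\|\to1$ and $\|(T-\mu)F\|=O(\varepsilon^N)$. Since $T$ is self-adjoint and compact, it has an eigenvalue within $O(\varepsilon^N)$ of $\mu$.

It remains to show that this eigenvalue is $\mu_k$. Consider any sequence of normalized eigenfunctions $f$, with eigenvalues $\mu$, for which $(1-\mu)/\varepsilon^2$ stays bounded. By the localization property, along a subsequence $f\to f_\infty$ and $(1-\mu)/\varepsilon^2\to E$. Equation (12) gives $\varepsilon^{-2}(1-T)e_n\to E_ne_n$, so $(E-E_n)\langle e_n,f_\infty\rangle=0$ for every $n$. Hence $E$ equals some $E_n$, and $f_\infty$ is a unit multiple of $e_n$. Two orthogonal eigenfunctions cannot both have such a limit with the same $n$. For small $\varepsilon$, each of the levels $E_0,\dots,E_{k+1}$ therefore corresponds to exactly one eigenvalue, and there are no others in that range.

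**Result 1.** *For every fixed $k$ and all large $p$, the eigenvalue $\lambda_k$ is simple and $\psi_k$ has parity $(-1)^k$. For every $N$,*

$$\lambda_k=\frac2{p^2}\Big[1-\frac{2k+1}{\sqrt2\,p}+\sum_{j=3}^{N-1}c_j^{(k)}p^{-j/2}+O(p^{-N/2})\Big], \tag{17}$$

*with coefficients determined by Eqs. (16).*

The gaps between the $\mu_k$ are of order $\varepsilon^2$, so the normalized series $F$ also approximates the eigenfunction to all orders in $L^2$.

### d) Equation of state, order parameter and spectral gap

Equation (16b) for $j=1,2$ gives $[f_1]=[f_1']=[f_2]=0$. The source in Eq. (16a) for $j=1$ is continuous, so $[f_1'']=0$. Equation (16b) for $j=3$ then gives $[f_2']=0$. The layer thus does not affect $c_3$ and $c_4$:

$$c_3=\langle e_k,|x|e_k\rangle,\qquad c_4=\langle e_k,D_4e_k\rangle+\langle e_k,|x|f_1\rangle . \tag{18}$$

Let $n_k=2k^2+2k+1$. The oscillator moments are $\int e_k''^2=3n_k/8$, $\int x^2e_k'^2=(n_k+2)/4$ and $\int x^4e_k^2=3n_k/2$. They give $\langle e_k,D_4e_k\rangle=(13n_k+4)/16$.

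The other two terms in Eq. (18) are minus the first and second order level shifts of $H-\varepsilon|x|$. With $\zeta=2^{-1/4}x$ and $t=2^{-1/4}\varepsilon$, this operator equals $2^{-1/2}[-\partial_\zeta^2+(|\zeta|-t)^2-t^2]$. Write its eigenvalue as $2^{-1/2}(\nu-t^2)$. The decaying solution of $-U''+\zeta^2U=\nu U$ is a parabolic cylinder function, whose logarithmic derivative $\Lambda$ obeys

$$\Lambda'=\zeta^2-\nu-\Lambda^2,\qquad \Lambda(0)=-2\,\Gamma\Big(\frac{3-\nu}4\Big)\Big/\Gamma\Big(\frac{1-\nu}4\Big).$$

The even level $\nu=1+\eta$ requires $\Lambda(-t)=0$, and the odd level $\nu=3+\eta$ requires $1/\Lambda(-t)=0$. Up to terms of third order, these conditions read

$$\tfrac{\sqrt\pi}2\,\eta\,\big(1+\tfrac{\ln2}2\eta\big)+(1+\eta)t=0,\qquad \tfrac{\sqrt\pi}4\,\eta\,\big(1-\tfrac{1-\ln2}2\eta\big)+t=0 .$$

Their solutions are, respectively,

$$\eta=-\frac{2t}{\sqrt\pi}+\frac{4-2\ln2}\pi t^2+O(t^3),\qquad \eta=-\frac{4t}{\sqrt\pi}+\frac{8(1-\ln2)}\pi t^2+O(t^3). \tag{19}$$

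Put $a=2^{1/4}/\sqrt\pi$. Collecting terms and taking logarithms, we obtain

$$\ln\mu_0=-\frac{\varepsilon^2}{\sqrt2}+a\varepsilon^3+\Big(\frac{21}{16}-\frac{2-\ln2}\pi\Big)\varepsilon^4+O(\varepsilon^5), \tag{20a}$$

$$\ln\mu_1=-\frac{3\varepsilon^2}{\sqrt2}+2a\varepsilon^3+\Big(\frac{41}{16}-\frac{4-4\ln2}\pi\Big)\varepsilon^4+O(\varepsilon^5). \tag{20b}$$

The series for $\ln\lambda_0$ may be differentiated term by term. As a limit of logarithms of partition functions per particle, $\ln\lambda_0$ is convex in $p$, so its derivative lies between the left and right difference quotients. With step $p^{-N/4}$, Eq. (17) determines both quotients to $O(p^{-N/4})$, and $N$ is arbitrary.

For the order parameter, $\sin\theta=\tanh\varepsilon x$ gives

$$S=1-2\varepsilon^2\langle e_0,x^2e_0\rangle-4\varepsilon^3\langle e_0,x^2f_1\rangle+O(\varepsilon^4).$$

Here $\langle e_0,x^2e_0\rangle=1/\sqrt2$. The function $(x^2-1/\sqrt2)e_0$ is proportional to $e_2$. Equation (16a) therefore gives $\langle e_0,x^2f_1\rangle=\langle e_0,(x^2-1/\sqrt2)|x|e_0\rangle/(E_2-E_0)=a/4$.

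**Result 2.** *As $p\to\infty$, the distribution of $\sqrt p\,\theta$ tends to a Gaussian of variance $1/\sqrt2$, and*

$$\frac{\beta P}\rho=2-\frac1{\sqrt2\,p}+\frac{3a}{2p^{3/2}}+\Big(\frac{21}8-\frac{4-2\ln2}\pi\Big)\frac1{p^2}+O(p^{-5/2}), \tag{21}$$

$$S=1-\frac{\sqrt2}p-\frac a{p^{3/2}}+O(p^{-2}), \tag{22}$$

$$\frac{\xi_{\rm TM}}l=\frac1{\sqrt2}+\frac a{2\sqrt p}+\Big(\frac38+\frac{3\ln2-1}{2\pi}\Big)\frac1p+O(p^{-3/2}). \tag{23}$$

### e) Correlations in real space

By the analytic Fredholm theorem, Eq. (4) continues meromorphically in $z$. Away from $z=-p$, a pole can occur only where $\lambda_0(p)$ is an eigenvalue of $K_{p+z}$.

In any half-plane ${\rm Re}\,z\ge-\gamma$ we have $\|K_{p+z}\|=O(1/|z|)$ for large $|z|$, so the terms with $n\ge2$ sum to $O(|z|^{-2})$. Their inversion contour can be moved to any line ${\rm Re}\,z=-\gamma$ free of singularities. For $r>2$, the term $n=1$ is a multiple of $e^{-pr}$ and equals its own residue contribution at $z=-p$. Thus, at fixed $p$,

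$$G_A(r)=\sum_{{\rm Re}\,z>-\gamma}{\rm Res}\,\big[e^{zr}\hat G_A(z)\big]+O(e^{-\gamma r}). \tag{24}$$

Suppose that $q=p+z>0$ and that $\lambda_k(q)=\lambda_0(p)$ is simple, with $\lambda_k'(q)\neq0$. The residue of $\hat G_A$ is then $-\langle A\psi_0,\psi_k(q)\rangle^2\lambda_k(q)/\lambda_k'(q)$. At $z=0$ this equals $\rho\langle A\rangle^2$, and these contributions cancel against $S^2$ in Eq. (5).

Now let $K_{p+z}\psi=\lambda_0(p)\psi$, with $z=z_1+iz_2$ and $z_1>-p$. Taking absolute values gives

$$\lambda_0(p)\le\frac{p+z_1}{|p+z|}\,\lambda_0(p+z_1). \tag{25}$$

Since $\lambda_0$ is strictly decreasing, $z=0$ is the only pole with $z_1\ge0$.

**High pressure.** Take $\gamma=1$. We first show that, for large $p$, all poles with $-1\le z_1\le0$ are real. Equations (17) and (25) give $z_2^2=O(p)$. The eigenvalue equation is $T[e^{-zd}]f=\mu_0(1+z/p)f$, with $\|f\|=1$. Take its scalar product with $f$. Real symmetric kernels have real quadratic forms, so

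$$\langle f,T[e^{-z_1d}\cos z_2d]f\rangle=\mu_0\Big(1+\frac{z_1}p\Big),\qquad \langle f,T[e^{-z_1d}\sin z_2d]f\rangle=-\mu_0\frac{z_2}p . \tag{26}$$

We have $|e^{-z_1d}\cos z_2d-1|\le C(u+pu^2)$. By Eq. (8), the first identity gives $\langle f,Tf\rangle\ge1-C\varepsilon^2$, so the localization property applies.

Suppose that $z_2\ne0$ along a sequence $p\to\infty$. Then

$$\big|(p/z_2)\,e^{-z_1d}\sin z_2d-pd\big|\le C(pu^2+p^2u^3),$$

and the second identity gives $\langle f,T[pd]f\rangle\to-1$. This contradicts the localization property, which gives the limit $+1$.

For real $z\in[-1,0]$ and fixed $k$, Eq. (17) yields

$$\ln[\lambda_k(p+z)/\lambda_0(p)]=-(2z+\sqrt2\,k)/p+O(p^{-3/2}).$$

This is negative for $k=2$, which excludes poles from all $k\ge2$. For $k=1$ there is a root $z=-\kappa$ with $\kappa=1/\sqrt2+O(\varepsilon)$. It is unique and simple, because the Hellmann–Feynman formula and the localization property give

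$$-p\lambda_1'/\lambda_1=1+\langle f,T[pd]f\rangle/\mu_1\to2,$$

where $f$ is now the eigenfunction belonging to $\mu_1$. Inserting Eqs. (20) into $\lambda_1(p-\kappa)=\lambda_0(p)$, we find

$$2\kappa=p\ln\frac{\mu_0}{\mu_1}+\frac{3\kappa/\sqrt2-\kappa^2}p+O(p^{-3/2})=p\ln\frac{\mu_0}{\mu_1}+\frac1p+O(p^{-3/2}).$$

Since $\psi_1$ is odd, this pole appears only in $G_{\sin2\theta}$. Its residue is asymptotic to $(p/2)\,4\varepsilon^2\langle e_0,xe_1\rangle^2=\sqrt2$, while $G_1(\infty)=\rho\sim p/2$.

**Result 3.** *For each sufficiently large $p$, as $r\to\infty$,*

$$g_2(r)=\mathcal A\,e^{-r/\xi}+O(e^{-2r/l}), \tag{27}$$

*where the constant in the remainder may depend on $p$. As $p\to\infty$, $p\mathcal A\to2\sqrt2$ and*

$$\frac\xi l=\frac1{\sqrt2}+\frac a{2\sqrt p}+\Big(\frac18+\frac{3\ln2-1}{2\pi}\Big)\frac1p+O(p^{-3/2}). \tag{28}$$

**Low pressure.** Let $p\le0.01$ and $\gamma=\frac12\ln\frac1{8p}>1$. Write $K_q=q^{-1}|1\rangle\langle1|-J_q$, where $J_q$ has the kernel $\int_0^de^{-qr}dr$, an entire function of $q$. For ${\rm Re}\,q\ge-\gamma$ we have $\|J_q\|\le2\pi e^{2\gamma}=\pi/(4p)$. A constant trial function gives $\lambda_0\ge\pi e^{-2p}/p$. Hence $R_q=(\lambda_0+J_q)^{-1}$ is analytic in this half-plane, with norm at most $2/\lambda_0$, and

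$$(\lambda_0-K_q)^{-1}=R_q+\frac{R_q|1\rangle\langle1|R_q}{q-\langle1,R_q1\rangle}.$$

Here $|\langle1,R_q1\rangle|\le2pe^{2p}<1$. All zeros of the denominator in the half-plane therefore lie in $|q|<1$, and by Rouché's theorem there is exactly one. It must be $q=p$. Only $z=0$ contributes to Eq. (24), so $1/\xi\ge\gamma$.

**Intermediate pressure.** On a compact interval of positive pressures, the nonzero poles stay a fixed distance from the imaginary axis. Otherwise there would be pressures $p_n\to p_*$ and poles $z_n\ne0$ with ${\rm Re}\,z_n\to0$, and Eq. (25) would force $z_n\to0$. For $q$ near $p_*$, the only eigenvalue of $K_q$ near $\lambda_0(p_*)$ is the analytic branch $\lambda_0(q)$. This branch is locally one-to-one, because $\lambda_0'(p_*)\ne0$. Hence $z_n=0$ for large $n$, a contradiction.

The three ranges together give the following.

**Result 4.** *The decay length $\xi$ is bounded uniformly over $0<P<\infty$. It vanishes at zero pressure, with*

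$$\xi\le\frac l{\ln[1/(8p)]}\qquad(p\le0.01). \tag{29}$$

## 4 Comparison with other models

The comparison with the V model identifies what orders the needles. Two nearly parallel needles have $d\approx|\theta-\theta'|/\cos\theta$, as noted in Refs. [5,9], so the angular room available to a neighbor is proportional to $\cos\theta$. This produces the potential $x^2/2$ in $H$, and a relative gap of order $1/p$. The V model lacks this factor. Its relative gap is of order $1/p^2$, and it has $S\to1/2$ and $\xi_{\rm TM}\propto p$ [6].

The first half-integer powers in Eqs. (21)–(23) come from $D_3=|x|$. This term arises because the two needles exchange roles at $\theta'=-\theta$: the tip of the more tilted needle always touches the side of the other. At the opposite end of the pressure range, Eq. (29) shows that the divergence of $\xi_{\rm TM}$ found in Ref. [6] is not shared by the decay length of $g_2(r)$.

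Next consider the Zwanzig model with $n$ equally spaced orientations. Let $p,n\to\infty$ with $\alpha=\pi p/n$ fixed. Since $u\ge|\theta-\theta'|$, Eq. (6) gives $d\ge1-e^{-|\theta-\theta'|}$, and a horizontal needle has $d\ge1$ with any neighbor. By dominated convergence, the row sums of the matrix $e^{-pd}$ are at most $\sum_je^{-\alpha|j|}+o(1)=\coth(\alpha/2)+o(1)$. A trial vector that is constant on the $\lfloor\sqrt n\rfloor$ states nearest to $\theta=0$ attains this bound in the limit, because $d/|\theta-\theta'|\to1$ uniformly there. Thus $\ln(p\lambda_0)\to\ln\coth(\alpha/2)$. These functions are convex in $\alpha$, so their derivatives also converge:

$$\frac{\beta P}\rho\to1+\frac\alpha{\sinh\alpha}. \tag{30}$$

A grid therefore reproduces the needle equation of state only if $n\gg P^*$. For $n=256$ and $P^*=1000$ the right side is about $1.03$, consistent with the ideal gas behavior reported at these values in Ref. [6].

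Finally, consider rectangles of length $l$ and width $\Delta$, with $w=\beta P\Delta$ fixed as $p\to\infty$. Two rectangles are disjoint exactly when their projections on the normal to one of their sides are disjoint. Their contact distance is therefore the smaller of

$$d+\frac wp\,\frac{1+|\cos(\theta-\theta')|}{2\max(\cos\theta,\cos\theta')}$$

and a distance, coming from the short sides, that is at least $1$. Up to an exponentially small error, $T$ is replaced by $e^{-w}T[Y]$. Here $0<Y\le e^{w/2}$, and for $u\le1$

$$Y=\exp\Big[w-w\,\frac{\cosh(m-u/2)\cosh^2m}{\cosh^2m+\sinh^2(u/2)}\Big]=1-\varepsilon^2\frac{wX^2}2+\varepsilon^3\frac{w|Xv|}2+\dots$$

This function is smooth in $(u,m)$ with bounded derivatives. For all $u$ we have $Y\le1+Cu^2$ and $|Y-1|\le C(\tanh^2s+u^2)$.

Suppose that $\langle f,T[Y]f\rangle\ge1-C\varepsilon^2$. The first bound shows that Eq. (9) applies to $|f|$, so $\int\tanh^2s\,|f|^2=O(\varepsilon^2)$. The second bound, with $2|f(s)f(s')|\le|f(s)|^2+|f(s')|^2$, then gives $\langle f,T[Y-1]f\rangle=O(\varepsilon^2)$. The localization property therefore applies to $f$, and Section 3c carries over with $H=-\partial^2+(1+w)x^2/2$. We obtain

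$$p\,\langle\theta^2\rangle\to\frac1{\sqrt{2(1+w)}},\qquad p\ln\frac{\lambda_0}{\lambda_k}\to k\sqrt{2(1+w)}. \tag{31}$$

Kantor and Kardar [5] proposed approximate interpolation formulas for this crossover. They considered the correlations of $\cos2\theta$ as a function of particle number, which by parity are governed by $\lambda_2$. In the table, $w=0$ corresponds to needles.

| Quantity | Estimate of Ref. [5] | Exact limit |
|---|---|---|
| $p\langle\theta^2\rangle$ | $1/\sqrt{4(1+2w)}$ | $1/\sqrt{2(1+w)}$ |
| Number of correlated particles, divided by $p$ | $1/\sqrt{1+2w}$ | $1/\sqrt{8(1+w)}$ |

Their Gaussian picture and exponents are thus correct at leading order, while the amplitudes and the crossover scale change.

## 5 Conclusions

We have analyzed the one-dimensional needle fluid with its exact contact distance and continuous orientations. The main results are as follows.

1) The leading eigenvalues and the equation of state have complete asymptotic expansions in $P^{-1/2}$, generated by Eqs. (16). The needles become perfectly ordered, with $1-S\sim2\sqrt2/(\beta Pl)$, and $\beta P/\rho$ approaches 2 from below.

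2) Both definitions of the correlation length give the limit $l/\sqrt2$, which settles the question left open in Ref. [6]. The decay length in real space is bounded at all pressures. It vanishes at zero pressure and approaches its high pressure limit from above, so it is not monotonic.

3) The crossovers to discrete orientations and to finite thickness are given exactly by Eqs. (30) and (31).

The expansions are asymptotic. We make no claim about their convergence, and we have not determined the largest value of $\xi$ or the pressure at which it occurs.
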